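# Fooling automata in parallel with the accuracy of random sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giliberti and Harris gave a deterministic parallel algorithm that fools given automata using about $\varepsilon^{-2}$ samples. Its error is $\varepsilon$ times the *total variability* of the test, a sum of $n$ coordinate sensitivities. We obtain the error of independent random sampling: $\varepsilon$ times the standard deviation, plus $\varepsilon^2$. For $\ell$ bounded tests of subpolynomial width, this lowers the work needed for error $\varepsilon$ from about $n^3\ell/\varepsilon^2$ to $(n\ell/\varepsilon^2)^{1+o(1)}$, still in polylogarithmic depth. The main tool is a parallel method of conditional expectations for sums of matrix products. It also lowers the work for the Gale–Berlekamp game from $\tilde O(n^{3.5})$ to $n^{2+o(1)}$, and for MAX-CUT rounding from $\tilde O(mn^3)$ to $(mn)^{1+o(1)}$.

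## 1. Introduction

Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product distribution with alphabets of size at most $\sigma$. A *test* is an $\eta$-state automaton that reads $x_1,\dots,x_n$ in order, together with a weight function $W:[\eta]\to[0,1]$. Its transitions may depend on time. A test and a starting state define a *statistic* $f(x)$, the weight of the final state. Given $\ell$ tests, we want a small multiset $\mathcal D$ of strings on which all $\ell\eta$ statistics have nearly the correct mean.

All algorithms are deterministic PRAM algorithms. As in [GH], we count arithmetic operations and comparisons at unit cost. At polylogarithmic depth, work and processor count agree up to polylogarithmic factors. We write $\omega$ for the exponent of any matrix multiplication algorithm of polylogarithmic depth, and $\operatorname{sd}$ for standard deviation. Throughout, $0<\varepsilon<1/2$ and $N=2n\ell\eta\sigma/\varepsilon$. We enlarge $N$ to exceed an absolute constant if necessary.

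### 1.1 Previous results

The problem goes back to Nisan [N1, N2] and was developed in [KK, MRS, S, H]. The best previous bound I know of is due to Giliberti and Harris.

For a statistic $f$, let $c_t$ be the largest expected absolute change in the final weight caused by changing $x_t$. The maximum is over reachable states and pairs of symbols, and the expectation is over $x_{t+1},\dots,x_n$. The *total variability* is $\mathfrak V(f)=\sum_{t=1}^n c_t$. Theorem 2.2 and Corollary 5.5 of [GH] give a distribution of size $\varepsilon^{-2}\operatorname{polylog}N$ with error $\varepsilon\,\mathfrak V(f)$, in polylogarithmic depth and work

$$\tilde O\big(n\ell(\eta^\omega+\eta\sigma+\eta/\varepsilon^2)\big).\tag{1}$$

The introduction of [GH] summarizes the error as $\lambda\varepsilon$ for a "Lipschitz value" $\lambda$, and remarks that $\lambda=1$ for weights in $[0,1]$. What is proved there, and used in the applications, is $\lambda=\mathfrak V(f)$. We compare with that statement. The quantity $\mathfrak V(f)$ is $\Theta(\sqrt n)$ for majority and can be as large as $n$, whereas

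$$\operatorname{sd}(f)\le\min\Big\{\tfrac12,\ \big(\textstyle\sum_t c_t^2\big)^{1/2}\Big\}.$$

For linear tests, Ghaffari and Grunau [GG] match the guarantees of randomness with nearly linear work. Later work [GG2, GJ] removes logarithmic overheads for hitting set and graph problems. These papers do not treat general automata.

### 1.2 New results

**Theorem 1.** Put $\kappa=\min\{n,\eta^{(\omega-1)/2}\}$. In depth $\operatorname{polylog}N$ and work

$$N^{o(1)}\, n\ell\,\big(\eta^\omega+\eta\sigma+\kappa\eta/\varepsilon^2\big),$$

one can find a multiset $\mathcal D$ of $O(\varepsilon^{-2}\log(2\ell\eta))$ strings such that every statistic satisfies

$$|\mathbb E_{\mathcal D}f-\mathbb E_\Omega f|\le\varepsilon\operatorname{sd}_\Omega(f)+\varepsilon^2 .$$

This is the guarantee that Bernstein's inequality gives for an independent random sample of the same size. For binary inputs, the worst-case cost of additive error $\varepsilon$ is as follows, omitting factors $N^{o(1)}$ in the work.

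| | Work | Size |
|---|---|---|
| [H], as quoted in [GH] | $n^3\ell^2\eta^4/\varepsilon^2$ | $O(\ell\eta^2/\varepsilon^2)$ |
| [GH] | $n^3\ell\eta/\varepsilon^2+n\ell\eta^\omega$ | $\tilde O(n^2/\varepsilon^2)$ |
| Theorem 1 | $n\kappa\ell\eta/\varepsilon^2+n\ell\eta^\omega$ | $O(\log(2\ell\eta)/\varepsilon^2)$ |

The first term improves by a factor $n^2/\kappa\ge n$. When $\eta=N^{o(1)}$, the work is within $N^{o(1)}$ of the cost of running each test on each output string.

A simpler version of the algorithm has exactly the cost (1), and its error bound is never worse than that of [GH].

**Theorem 2.** In depth $\operatorname{polylog}N$ and work (1), one can find a multiset $\mathcal D$ of $O(\varepsilon^{-2}\log(2\ell\eta))$ strings such that every statistic satisfies

$$|\mathbb E_{\mathcal D}f-\mathbb E_\Omega f|\le\min\big\{\varepsilon\,\mathfrak V(f),\ \varepsilon\sqrt n\operatorname{sd}_\Omega(f)+\varepsilon^2n\big\}.$$

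The main new tool is the next theorem. Define $k(H)=\lfloor 2^{\sqrt{\log_2\log_2H}}\rfloor$.

**Theorem 3 (parallel conditional expectations).** For $x\in\{\pm1\}^n$, let

$$F(x)=\sum_{i=1}^{\ell}u_i\,M_{i,1}(x_1)\cdots M_{i,n}(x_n)\,v_i ,$$

where the $M_{i,t}(\pm1)$ are real $w\times w$ matrices, the $u_i$ are row vectors and the $v_i$ are column vectors. Suppose that a given $H\ge 2n\ell w$ bounds the absolute value of every entry of every prefix product $u_iM_{i,1}(x_1)\cdots M_{i,t}(x_t)$ and every suffix product $M_{i,t+1}(x_{t+1})\cdots M_{i,n}(x_n)v_i$, for $0\le t\le n$. Then one can find $x$ with

$$F(x)\le\mathbb EF+1/H$$

in depth $\operatorname{polylog}H$ and work $n\ell w^\omega H^{O(1/k(H))}=n\ell w^\omega H^{o(1)}$. Here $\mathbb EF$ is the mean over uniform inputs.

Thus inverse-polynomial accuracy costs only a subpolynomial factor. Section 6 derives the two applications from this theorem.

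### 1.3 Method and credits

Like [GH], we repeatedly merge adjacent time blocks and sparsify their distributions. In [GH] the errors of different blocks add up. We make them cancel. Each sparsification step offers two alternatives per block, whose average is exactly the current distribution. Theorem 3 then chooses between the alternatives in all blocks at once.

Several ingredients are known.

- The local step is the bit-fixing step of [GH]. Flipping the signs of partial solutions is used for linear tests in [GG].
- Theorem 3 uses Nisan's recursion with pairwise independent hashing [N1, N2], over a very small alphabet, and the decomposition of Forbes and Kelley [FK].
- Searching spaces of limited independence by conditional expectations is due to [L, BR, MNN]. Our version uses the footprint argument behind hyperbolic codes [GeH], in an order suggested by successive cancellation decoding [A].
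- The potential in Section 4 is modelled on self-normalized martingale inequalities [P].

The only nonstandard result used without proof is the following.

**Fact ([GG, Theorem 1.2]).** Given a real matrix $(a_{ij})$ with $Q\ge2$ rows, one can find signs $\chi_j\in\{\pm1\}$ such that, for every $i$,

$$\Big|\sum_j a_{ij}\chi_j\Big|\le C_0\Big(\log Q\cdot\sum_j a_{ij}^2\Big)^{1/2}.$$

Here $C_0$ is an absolute constant. The depth is polylogarithmic and the work is nearly linear in the size of the matrix.

## 2. Searching a low-degree function

A function on $\Sigma^n$ has *degree at most $D$* if it is a sum of functions that each depend on at most $D$ coordinates. A *$K$-source* is an explicit, possibly time-dependent, Markov chain $\xi_0,\dots,\xi_n$ on at most $K$ states, with outputs $g_t=\gamma_t(\xi_t)\in\Sigma$.

**Lemma 4.** Let $r$ be a power of two, $\Sigma=\mathbb F_r^c$, $n\le r^L$ and $D\ge2$. Let $\Psi:\Sigma^n\to\mathbb R$ have degree at most $D$. One can find $g$ with $\Psi(g)\le\mathbb E\Psi$ in at most $c(LD)^{\log_2D}$ rounds. Each round evaluates the mean of $\Psi$ under $r$ explicit $r^{D+c}$-sources.

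*Proof.* First let $c=1$. Number the positions from $0$. Identify a position with its vector of base-$r$ digits $(t_1,\dots,t_L)\in\mathbb F_r^L$, where $t_1$ is the least significant digit.

The monomials $t^e=\prod_l t_l^{e_l}$, for $e\in\{0,\dots,r-1\}^L$, form a basis of the functions $\mathbb F_r^L\to\mathbb F_r$. Order them lexicographically, comparing $e_1$ first. Let $C_{<e}$ and $C_{\le e}$ be the spans of the corresponding initial segments. We regard a function as a string by restricting it to the $n$ positions.

Call $e$ *light* if $\prod_l(e_l+1)\le D$. A light vector has at most $\log_2D$ nonzero entries, each less than $D$. So there are at most $(LD)^{\log_2D}$ light vectors.

*Claim A. If $e$ is not light, then $C_{\le e}$ and $C_{<e}$ have the same projection onto any $D$ positions.*

The monomial $t^e$ has more than $D$ divisors, so they are linearly dependent on these positions. Let $t^{e'}$ be the largest monomial occurring in a dependence. Multiplying the dependence by $t^{e-e'}$ expresses $t^e$, on these positions, through lexicographically smaller monomials. Reducing exponents by $t_l^r=t_l$ keeps them smaller. This proves Claim A.

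*Claim B. If $e$ is light, the uniform distribution on any coset of $C_{<e}$ is an $r^D$-source.*

A uniform element of $C_{<e}$ is

$$\sum_{l=1}^L\ \sum_{j<e_l}t_1^{e_1}\cdots t_{l-1}^{e_{l-1}}\,t_l^{\,j}\;h_{l,j}(t_{l+1},\dots,t_L),$$

where the $h_{l,j}$ are independent uniformly random functions. As the position increases, each argument $(t_{l+1},\dots,t_L)$ stays constant on an interval and never recurs. So the current values of the $h_{l,j}$ form a Markov chain, in which a value is redrawn when its argument changes. There are $\sum_l e_l<D$ such values. This proves Claim B.

Start with $x=0$ and go through the exponents $e$ in decreasing order. Maintain the invariant that the mean of $\Psi$ on $x+C_{\le e}$ is at most $\mathbb E\Psi$.

If $e$ is not light, Claim A shows that the mean on $x+C_{<e}$ is the same, so we skip $e$ at no cost. If $e$ is light, evaluate the means on the $r$ cosets $x+at^e+C_{<e}$, and replace $x$ by the best $x+at^e$. By Claim B these are allowed queries. At the end the coset is a single point.

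For general $c$, fix the $c$ components of the symbols one after another. In each phase, apply the case $c=1$ with earlier components fixed and later ones averaged out. The degree is still at most $D$. The averaged components are added to the state of the source and redrawn at every position. ∎

## 3. Proof of Theorem 3

We may assume that $H$ is large, so that $k=k(H)$ satisfies $k^2\le\log_2H$. Let $r$ be the power of two in $[H^{1/k^2},2H^{1/k^2})$, and put

$$q=r^k\in[H^{1/k},H^{2/k}],\qquad d=13k .$$

Tables for $\mathbb F_r$ and $\mathbb F_q$ can be built by brute force in $q^{O(1)}$ work and polylogarithmic depth.

Pad $n$ to a power of two with identity matrices, so that still $n\le H$. Using block-diagonal matrices, write $F=uM_1\cdots M_nv$. Every prefix or suffix product has squared Euclidean norm at most $H^3$. Replace the alphabet by $\mathbb F_q$, mapping half of its elements to each sign.

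We show how to halve the length of an instance over $\mathbb F_q$ while increasing its mean by at most $H^{-2}$. The new instance is a restriction of the old one, so the norm bounds persist. After $\log_2n$ halvings, we choose the best of the $q$ remaining inputs. The total loss is at most $1/H$.

### 3.1 Restricting to lines

Let the current length be $2b$. For $X=(x,x')\in\mathbb F_q^2$, put $C_t(X)=M_{2t-1}(x)M_{2t}(x')$.

A *line* is a map $g(y)=\alpha+y\alpha'$ with $\alpha,\alpha'\in\mathbb F_q^2$. There are $q^4$ lines. The values of a uniform line at two distinct arguments are independent and uniform. Define

$$B_t(g)=\mathbb E_y\,C_t(g(y)),\qquad A_t=\mathbb E_XC_t(X),\qquad \Delta_t(g)=B_t(g)-A_t .$$

Then $\Delta_t(g)$ has mean zero for a uniform line $g$.

Given lines $g=(g_1,\dots,g_b)$, the new instance has matrices $y\mapsto C_t(g_t(y))$. Its mean is

$$G(g)=uB_1(g_1)\cdots B_b(g_b)v .$$

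We need $G(g)\le\mathbb EF+H^{-2}$.

### 3.2 A low-degree upper bound on $G$

Expand $u(A_1+\Delta_1)\cdots(A_t+\Delta_t)$, and let $P_{t,j}$ be the sum of the terms with exactly $j$ factors $\Delta$. With $P_{t,-1}=0$, we have

$$P_{t,j}=P_{t-1,j}A_t+P_{t-1,j-1}\Delta_t.\tag{2}$$

Put $Q_t=P_{t-1,d-1}\Delta_t$. Following [FK], group the terms with at least $d$ factors $\Delta$ by the position of the $d$-th one:

$$G=\sum_{j<d}P_{b,j}v+\sum_{t=1}^bQ_t\,B_{t+1}\cdots B_bv .$$

The vector $B_{t+1}\cdots B_bv$ is an average of suffix products, so its squared norm is at most $H^3$. The $t$-th term of the last sum is therefore at most $H^6\|Q_t\|^2+H^{-3}/4$. Hence, for every $g$,

$$G(g)\le\Psi(g)+\tfrac14H^{-2},\qquad\text{where}\quad \Psi=\sum_{j<d}P_{b,j}v+H^6\sum_{t=1}^b\|Q_t\|^2.\tag{3}$$

The function $\Psi$ has degree at most $2d$ in $g_1,\dots,g_b$.

We claim that for independent uniform lines,

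$$\mathbb E\|Q_t\|^2\le q^{-d}H^3\le H^{-10}.\tag{4}$$

For $S\subseteq[t]$, let $\phi_S(X_1,\dots,X_t)=uZ_1\cdots Z_t$, where $Z_s=C_s(X_s)-A_s$ for $s\in S$ and $Z_s=A_s$ otherwise. For uniform $X$, these functions are orthogonal, and their sum is a prefix product. Thus $\sum_S\mathbb E\|\phi_S\|^2\le H^3$.

Write $g(y)=(g_1(y_1),\dots,g_t(y_t))$ and $\bar\phi_S(g)=\mathbb E_y\phi_S(g(y))$. The $\bar\phi_S$ are also orthogonal. Moreover, $Q_t$ is their sum over the sets $S$ with $|S|=d$ and $t\in S$. Now

$$\mathbb E_g\|\bar\phi_S\|^2=\mathbb E_{y,y'}\,\mathbb E_g\big\langle\phi_S(g(y)),\phi_S(g(y'))\big\rangle .$$

If $y_s\ne y'_s$ for some $s\in S$, the inner expectation vanishes, because $g_s(y_s)$ and $g_s(y_s')$ are independent and uniform. Otherwise, which has probability $q^{-|S|}$, it equals $\mathbb E\|\phi_S\|^2$. Summing over $S$ proves (4).

Since $P_{b,0}v=\mathbb EF$ and $\mathbb EP_{b,j}=0$ for $j>0$, we obtain $\mathbb E\Psi\le\mathbb EF+H^{-3}$. By (3), it suffices to find $g$ with $\Psi(g)\le\mathbb E\Psi$.

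Apply Lemma 4 with $c=4k$, $L=k^2$ and $D=26k$. The number of rounds is $2^{O(\log^2k)}=\operatorname{polylog}H$. The sources have at most $K=q^{30}=H^{O(1/k)}$ states.

### 3.3 Evaluating $\Psi$ under a source

The function $\Psi$ is a sum over the $\ell$ diagonal blocks, so consider one block. Let $\Pi_t$ be the transition matrix of the source at step $t$. For $0\le j,j'<d$, define the $w\times w$ matrices

$$Y_t^{j,j'}(\xi)=\mathbb E\big[\mathbf 1\{\xi_t=\xi\}\,P_{t,j}^{\mathsf T}P_{t,j'}\big].$$

By (2) and the Markov property,

$$Y_t^{j,j'}(\xi')=\sum_\xi\Pi_t(\xi,\xi')\sum_{a,a'\in\{0,1\}}E_a^{\mathsf T}\,Y_{t-1}^{j-a,j'-a'}(\xi)\,E_{a'},$$

where $E_0=A_t$ and $E_1=\Delta_t(\gamma_t(\xi'))$.

Process the $d^2$ pairs $(j,j')$ in order of increasing $j+j'$. For a fixed pair, all terms with $(a,a')\ne(0,0)$ are already known. Each time step is then an affine map of the form

$$Y\longmapsto\Big(\xi'\mapsto\sum_\xi\Pi(\xi,\xi')A^{\mathsf T}Y(\xi)A+Y^*(\xi')\Big).$$

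Such a map is described by the triple $(\Pi,A,Y^*)$. The composition of two such maps has the same form: the $\Pi$'s multiply and the $A$'s multiply. It costs $K^{O(1)}w^\omega$ work. A parallel prefix computation therefore gives $Y_t^{j,j'}$ for all $t$.

From these matrices we get

$$\mathbb E\|Q_t\|^2=\sum_{\xi,\xi'}\Pi_t(\xi,\xi')\operatorname{tr}\big(E_1^{\mathsf T}Y_{t-1}^{d-1,d-1}(\xi)E_1\big).$$

The first moments $\mathbb E[\mathbf 1\{\xi_t=\xi\}P_{t,j}]$ are computed in the same way, with multiplication on the right only.

One query thus costs $n\ell w^\omega(dK)^{O(1)}$ work and polylogarithmic depth. Summing over all queries and halvings proves Theorem 3. ∎

## 4. Balancing rewards along Markov chains

A *system* consists of $\eta\times\eta$ stochastic matrices $B_t(+1),B_t(-1)$ and reward vectors $r_t\in[-1,1]^\eta$, for $t=1,\dots,b$. Given signs $s\in\{\pm1\}^b$ and a state $z_0$, let $\mathbb E_s$ refer to the chain $z_0,\dots,z_b$ with transitions $B_t(s_t)$. Put

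$$R=\sum_ts_t\,r_t(z_{t-1}),\qquad T=\sum_tr_t(z_{t-1})^2 .$$

The signs affect both the rewards and the law of the path. Making $\mathbb E_sR$ small is therefore a nonlinear discrepancy problem.

**Lemma 5.** There is $\beta=N^{o(1)}$ with the following property. Given $Q$ systems with $Q,b,\eta\le N$, one can find a single $s$ such that, for every system and every $z_0$,

$$|\mathbb E_sR|\le\beta\sqrt{\mathbb E_sT+N^{-10}} .$$

The depth is $\operatorname{polylog}N$ and the work is $N^{o(1)}Qb\eta^\omega$.

*Proof.* Put $p=\lceil\sqrt{k(N)}\,\rceil$ and $\tau=N^{-10}$. Let $\Lambda$ be the set of the $O(\log N)$ powers of two in $[1/(4N),N^5]$. Write $y_+=\max(y,0)$, and define

$$\Gamma_\lambda=\prod_t\big(1-\lambda^2r_t(z_{t-1})^2\big)_+,\qquad F(s)=\sum_{\text{systems}}\ \sum_{z_0}\ \sum_{\lambda\in\Lambda}\mathbb E_s\big[(\lambda R)^{2p}\,\Gamma_\lambda\big].$$

*The mean of $F$.* If $s$ is uniform, then $s_t$ is independent of the earlier signs and of $z_0,\dots,z_{t-1}$. Also $\cosh(y)(1-y^2)_+\le1$ for all real $y$. Conditioning step by step gives $\mathbb E[e^{\pm\lambda R}\,\Gamma_\lambda]\le1$. Since $y^{2p}\le(2p)!\cosh y$, we get

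$$\mathbb EF\le N^2|\Lambda|\,(2p)! .$$

*Writing $F$ as a sum of matrix products.* Fix a system and $\lambda$. Use indices $(z,j)$ with $z\in[\eta]$ and $0\le j\le2p$. At time $t$, take the entry from $(z,j)$ to $(z',j')$ to be

$$B_t(s_t)(z,z')\,\big(1-\lambda^2r_t(z)^2\big)_+\binom{j'}{j}\big(\lambda s_tr_t(z)\big)^{j'-j}$$

for $j'\ge j$, and zero otherwise. The row vector is the indicator of $j=0$, and the column vector is the indicator of $j=2p$. By the binomial theorem, the product equals $\sum_{z_0}\mathbb E_s[(\lambda R)^{2p}\Gamma_\lambda]$.

Over any time interval, a path contributes only if $|\lambda r_t(z_{t-1})|\le1$ at every step. Its accumulated reward, multiplied by $\lambda$, then has absolute value at most $b$. So all entries of prefix and suffix products have absolute value at most $\eta(2b)^{2p}$.

Apply Theorem 3 with $H=N^{6p}$. Its overhead is $H^{O(1/k(H))}=N^{O(1/p)}$, which gives the stated cost. For large $N$, the resulting $s$ satisfies

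$$\tfrac43F(s)\le N^3(2p)^{2p}.$$

*Conclusion.* For each path, some $\lambda\in\Lambda$ satisfies $\frac14<\lambda\sqrt{T+\tau}\le\frac12$. For this $\lambda$ we have $\Gamma_\lambda\ge1-\lambda^2T\ge\frac34$. All terms of $F$ are nonnegative. Hence, for every system and every $z_0$,

$$\mathbb E_s\Big[\Big(\frac{R^2}{16(T+\tau)}\Big)^p\Big]\le\tfrac43F(s).$$

Jensen's inequality gives $\mathbb E_s[R^2/(T+\tau)]\le\beta^2$ with $\beta=8pN^{2/p}$. Cauchy–Schwarz finishes the proof. ∎

## 5. Constructing the sample

### 5.1 Tracking the error

We repeatedly use that $\operatorname{sd}(f^2)\le2\operatorname{sd}(f)$ for $f$ with values in $[0,1]$. This holds because squaring is 2-Lipschitz on $[0,1]$.

For such an $f$, call a change of distribution from $\nu$ to $\nu'$ a *$\theta$-move for $f$* if both $h=f$ and $h=f^2$ satisfy

$$|\mathbb E_{\nu'}h-\mathbb E_\nu h|\le\theta\big(\max\{\operatorname{sd}_\nu f,\operatorname{sd}_{\nu'}f\}+\theta\big).$$

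If $f$ is not specified, we mean that this holds for every statistic.

**Lemma 6.** A sequence of moves for $f$ that starts at $\nu$, with parameters summing to at most $\Theta$, changes the mean of $f$ by at most $\Theta(\operatorname{sd}_\nu f+5\Theta)$.

*Proof.* Consider one $\theta$-move, and let $a\ge a'$ be the two standard deviations. The definition gives $a^2-a'^2\le3\theta(a+\theta)$. If $a-a'>4\theta$, then $a>4\theta$ and

$$a^2-a'^2>4\theta a\ge3\theta a+4\theta^2,$$

a contradiction. So every standard deviation along the sequence is at most $\operatorname{sd}_\nu f+4\Theta$. Now sum the changes in the mean. ∎

In the next lemma, powers of vectors are taken entrywise.

**Lemma 7.** Let $B_t,B_t'$ be stochastic matrices for $t=1,\dots,b$. Let $V_b\in[0,1]^\eta$, and define

$$V_{t-1}=B_tV_t,\qquad w_t=B_t(V_t^2)-V_{t-1}^2\ge0 .$$

Let $\mathbb E'$ and $\operatorname{sd}'$ refer to the chain with transitions $B_t'$ started at $z_0$. Put $S=\mathbb E'\sum_tw_t(z_{t-1})$. Suppose that both $u_t=V_t$ and $u_t=V_t^2$ satisfy

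$$\Big|\mathbb E'\sum_t\big((B_t'-B_t)u_t\big)(z_{t-1})\Big|\le\theta(\sqrt S+\theta).\tag{5}$$

Then $|\mathbb E'V_b(z_b)-V_0(z_0)|\le\theta\big(\operatorname{sd}'(V_b(z_b))+5\theta\big)$.

*Proof.* Write $\mu=V_0(z_0)$. Let $\mu'$ and $a$ be the mean and standard deviation of $V_b(z_b)$ under $\mathbb E'$. Let $\rho$ be the right side of (5).

For $u_t=V_t$, the expected sum in (5) telescopes to $\mu'-\mu$. So $|\mu'-\mu|\le\rho$.

For $u_t=V_t^2$, we have $(B_t'-B_t)V_t^2=B_t'V_t^2-V_{t-1}^2-w_t$. The expected sum telescopes to $a^2+\mu'^2-\mu^2-S$. Therefore

$$S\le a^2+3\rho=a^2+3\theta\sqrt S+3\theta^2 .$$

Completing the square gives $\sqrt S\le a+4\theta$, and so $\rho\le\theta(a+5\theta)$. ∎

We use the following consequence. Suppose a product distribution over blocks is changed so that each test's block transition matrices change from $B_t$ to $B_t'$. If (5) holds for every test, every $z_0$, and both $V_b=W$ and $V_b=W^2$, then the change is a $3\theta$-move.

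The final reduction in size is a standard halving argument.

**Lemma 8.** Suppose we have a list of $m$ strings, where $m$ is a power of two, and the values of all statistics on them. In polylogarithmic depth and work $\tilde O(m\ell\eta)$, we can pass to a sublist of size $O(\varepsilon^{-2}\log(2\ell\eta))$ by moves with total parameter at most $\varepsilon/6$. Moreover, a step with parameter $\theta$ changes the mean of $f$ by at most $\theta$ times its current standard deviation.

*Proof.* Pair up the strings of the current list, whose size is $m'$. For every statistic $f$ and each $h\in\{f,f^2\}$, form a row with entries $a_j=h(x^{2j-1})-h(x^{2j})$. Then $\sum_ja_j^2\le2m'\operatorname{Var}(h)$.

Use the signs from the Fact to keep one string of each pair. The mean of $h$ changes by $\frac1{m'}\sum_j\chi_ja_j$, which has absolute value at most

$$C_0\sqrt{2\log(2\ell\eta)/m'}\;\operatorname{sd}(h).$$

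The move parameters grow geometrically. Stop once the size is at most a sufficiently large constant times $\varepsilon^{-2}\log(2\ell\eta)$. ∎

### 5.2 Blocks, stages and rounds

Pad $n$ to a power of two with trivial steps. Let $J=\lceil10\log_2N\rceil$. Round the cumulative probabilities of each $\Omega_t$ to multiples of $2^{-J}$. This changes each $\Omega_t$, and also $\Omega$, by at most $N^{-9}$ in total variation. So it is an $N^{-4}$-move.

Let $m\le N^3$ be a power of two, chosen later. The algorithm maintains a partition of time into intervals, called *blocks*, and an independent distribution on each block. A block distribution is specified by:

- strings $X_1,\dots,X_m$;
- a list of strings $Y$;
- dyadic intervals $I_1,\dots,I_m$ of indices into $Y$, all of the same length $g$.

To sample from it, choose $i\in[m]$ and then $j\in I_i$ uniformly, and output the concatenation $X_iY_j$. When $g=1$, this is the uniform distribution on a list of $m$ strings.

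There are $1+\log_2n$ *stages*. In the first stage, blocks are single time steps and the $X_i$ are empty. The list $Y$ is the sorted list of $2^J$ symbols representing the rounded $\Omega_t$, stored implicitly. Each later stage begins by merging adjacent pairs of blocks, taking their two lists as $X$ and $Y$.

At the start of a stage, every $I_i$ is the whole index set of $Y$. Merging therefore does not change the overall distribution. A stage consists of at most $J$ *rounds*, each of which halves $g$, until $g=1$.

With each explicit string we store its transition map in every test. Maintaining the strings and maps costs $\tilde O(n\ell\eta m)$ work in total.

In a round, each block *tracks* at most $7\ell$ vectors $u\in[0,1]^\eta$, each associated with one test. Put

$$\delta=C_0\sqrt{\log(7\ell\eta)/m}.$$

**Lemma 9.** A block distribution $\nu$ with $g\ge2$ can be written as $\frac12(\nu^++\nu^-)$, where $\nu^\pm$ have interval length $g/2$, so that the following holds. If a test has transition matrices $B$ under $\nu$ and $B\pm\Delta$ under $\nu^\pm$, then each of its tracked vectors satisfies

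$$|(\Delta u)(z)|\le\delta\operatorname{sd}_{z'\sim B(z,\cdot)}\big(u(z')\big)\qquad\text{for all }z.\tag{6}$$

The split takes polylogarithmic depth and $\tilde O(\ell\eta(m+\sigma))$ work.

*Proof.* Let $I_i^{+1}$ and $I_i^{-1}$ be the two halves of $I_i$. Fix a tracked vector $u$ and a state $z$, and consider the value of $u$ at the state reached from $z$ on $X_iY_j$. Let $a_i$ be half the difference between its mean over $j\in I_i^{+1}$ and its mean over $j\in I_i^{-1}$. By the law of total variance,

$$\frac1m\sum_ia_i^2\le\operatorname{Var}_{B(z,\cdot)}(u).$$

Apply the Fact with one row for each pair $(u,z)$. Let $\nu^\pm$ use the intervals $I_i^{\pm\chi_i}$. Then $(\Delta u)(z)=\frac1m\sum_i\chi_ia_i$, which gives (6).

To compute the $a_i$, form, for each $u$ and each intermediate state, the prefix sums over $j$ of the value of $u$ after reading $Y_j$. In the first stage, use weighted prefix sums over the $\sigma$ symbols and binary search. ∎

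**Lemma 10.** The transition matrix of a block distribution in one test can be computed in polylogarithmic depth and work

$$\tilde O\big(\eta^\omega+\eta\sigma+m\eta^{(\omega+1)/2}\big).$$

At the start of a stage, work $\tilde O(\eta^\omega+\eta\sigma+m\eta)$ suffices.

*Proof.* In the first stage, compute the probability of each symbol by sorting and prefix sums. Then add up the weighted transition maps of the symbols.

In later stages there are two methods. Enumerating the $mg$ strings costs $\tilde O(mg\eta+\eta^2)$. Alternatively, there are $m/g$ dyadic intervals $I$ of length $g$. For each one, multiply the sum of the matrices of the $X_i$ with $I_i=I$ by the sum of the matrices of the $Y_j$ with $j\in I$. Add the results and divide by $mg$. This costs $\tilde O(m\eta+(m/g)\eta^\omega)$.

Use the first method if $g\le\eta^{(\omega-1)/2}$, and the second otherwise. At the start of a later stage $g=m$, and the second method gives the smaller bound. ∎

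### 5.3 Proof of Theorem 1 when $\kappa=\eta^{(\omega-1)/2}$

Let $\theta=\varepsilon/(C\log^2N)$ for a large constant $C$. Take the least power of two $m$ with $2\beta\delta\le\theta$. Then $m=N^{o(1)}/\varepsilon^2$.

In each round, with blocks $t=1,\dots,b$, do the following.

1. For every test, compute the current block matrices $B_t$. For both $V_b=W$ and $V_b=W^2$, compute all vectors $V_{t-1}=B_tV_t$ by parallel suffix products.
2. Split block $t$ by Lemma 9, tracking the resulting $4\ell$ vectors $u_t\in\{V_t,V_t^2\}$. Compute the matrices $B_t\pm\Delta_t$.
3. Apply Lemma 5 to the $4\ell$ systems with matrices $B_t\pm\Delta_t$ and rewards $r_t=\Delta_tu_t$.
4. Replace the distribution of block $t$ by the alternative with sign $s_t$.

Fix a test, a choice of $V_b$, and a state $z_0$. Use the notation of Lemma 7, with $B_t'=B_t+s_t\Delta_t$. By (6), both choices of $u_t$ give $r_t(z)^2\le4\delta^2w_t(z)$. Lemma 5 therefore bounds the left side of (5) by

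$$\beta\sqrt{4\delta^2S+N^{-10}}\le\theta\sqrt S+\beta N^{-5}\le\theta(\sqrt S+\theta).$$

So every round is a $3\theta$-move.

There are $O(\log^2N)$ rounds. For large $C$, their parameters and that of the initial rounding sum to at most $\varepsilon/6$. Apply Lemma 8 to the final list. By Lemma 6 with $\Theta=\varepsilon/3$, the error is at most

$$\frac\varepsilon3\Big(\operatorname{sd}_\Omega f+\frac{5\varepsilon}3\Big)\le\varepsilon\operatorname{sd}_\Omega f+\varepsilon^2 .$$

By Lemmas 5, 9 and 10, each round has polylogarithmic depth and work

$$N^{o(1)}n\ell\big(\eta^\omega+\eta\sigma+m\eta^{(\omega+1)/2}\big).$$

This is the claimed bound. ∎

### 5.4 Proof of Theorem 2

Choose $m=\tilde O(\varepsilon^{-2})$ so that $\delta\le\varepsilon/(C\log^2N)$. In every round, take the alternative $\nu^+$.

Compute the matrices $B_t$, and the vectors $V_t$ for $V_b\in\{W,W^2\}$, only at the start of each stage. Throughout that stage, block $t$ tracks $V_t$, $V_t^2$ and $V_t^4$.

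For each test, also compute $U_a(z)$, the expected final weight under the original $\Omega$ from state $z$ at time $a$. A block ending at time $a$ tracks $U_a$. This makes seven tracked vectors per test.

Finish with Lemma 8. By Lemmas 9 and 10, the total work is (1).

*The standard deviation bound.* Fix a stage, a block $t$, a state $z$, and $u\in\{V_t,V_t^2\}$. Consider the value of $u$ at the state reached from $z$, as a function of the block's string. Both $u$ and $u^2$ are tracked, so by (6) each round is a $2\delta$-move for this function.

Let $B_t'$ be the block's matrix at the end of the stage, and put $\alpha=2J\delta$. Lemma 6 gives

$$\big|((B_t'-B_t)u)(z)\big|\le\alpha\big(2\sqrt{w_t(z)}+5\alpha\big).$$

By Cauchy–Schwarz, the left side of (5) is at most $2\alpha\sqrt{nS}+5n\alpha^2$. So (5) holds with $\theta=3\alpha\sqrt n$, and the whole stage is a $9\alpha\sqrt n$-move.

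For large $C$, all move parameters sum to at most $\varepsilon\sqrt n/3$. Lemma 6 gives error at most $\varepsilon\sqrt n\operatorname{sd}_\Omega f+\varepsilon^2n$.

*The total variability bound.* Fix a statistic $f$. Along every run from its starting state, $|U_a(z_a)-U_{a-1}(z_{a-1})|\le c_a$.

For a block $I=(a,a']$, put $c_I=\sum_{t\in I}c_t$. From a reachable state $z$ at time $a$, every string on this block leads to a value of $U_{a'}$ within $c_I$ of $U_a(z)$. So for the tracked vector $U_{a'}$, the standard deviation in (6) is at most $c_I$.

If the block has matrix $B$, define its *defect* to be the maximum of $|(BU_{a'})(z)-U_a(z)|$ over reachable $z$. Then:

- The initial defect of time step $t$ is at most $2N^{-9}c_t$.
- A round increases the defect of $I$ by at most $\delta c_I$.
- The defect of a merged block is at most the sum of the two defects, because
$$B_1B_2U''-U=B_1(B_2U''-U')+(B_1U'-U).$$

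For large $C$, the final defect is thus at most $\varepsilon\mathfrak V(f)/2$.

Finally, $|f-\mathbb E_\Omega f|\le\mathfrak V(f)$ pointwise. So $f$ has standard deviation at most $\mathfrak V(f)$ under every distribution, and Lemma 8 adds error at most $\varepsilon\mathfrak V(f)/6$. ∎

### 5.5 Proof of Theorem 1 when $\kappa=n$

Run the algorithm of Section 5.4 with parameter $\varepsilon/(2\sqrt n)$. Its moves have total parameter at most $\varepsilon/6$, and its work is $\tilde O(n\ell(\eta^\omega+\eta\sigma+n\eta/\varepsilon^2))$. Then apply Lemma 8 with parameter $\varepsilon$, and conclude by Lemma 6 with $\Theta=\varepsilon/3$. ∎

## 6. Applications

Two kinds of function fit Theorem 3 with constant $w$. The function $\cos(\psi+\sum_ta_tx_t)$ is computed by a product of $2\times2$ rotations. The function $(\sum_ta_tx_t)^2$ is computed by $3\times3$ matrices that update $(1,s,s^2)$, where $s$ is the partial sum.

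In both applications below, $H$ is polynomial in the input size. Computing the rotation entries to sufficient inverse-polynomial accuracy changes the objective negligibly.

**Corollary 11 (Gale–Berlekamp).** Fix $c>0$. Given $A\in\{\pm1\}^{n\times n}$, one can find $x,y\in\{\pm1\}^n$ with

$$x^{\mathsf T}Ay\ge\big(\sqrt{2/\pi}-O(\log^{-c}n)\big)n^{3/2}$$

in polylogarithmic depth and $n^{2+o(1)}$ work.

The work is almost linear in the input size. The bound in [GH, Theorem 1.2] is $\tilde O(n^{3.5})$.

*Proof.* The Fourier series of the triangle wave is

$$\operatorname{dist}(a,2\pi\mathbb Z)=\frac4\pi\sum_{j\ge1\text{ odd}}\frac{1-\cos ja}{j^2}.$$

Put $B=\sqrt n\log n$ and

$$T(a)=\frac{4B}\pi\sum_{\substack{1\le j\le\log^{c+1}n\\ j\text{ odd}}}\frac{1-\cos(ja/B)}{j^2}.$$

Then $0\le T(a)\le|a|$ everywhere. For $|a|\le\pi B$, we also have $T(a)\ge|a|-O(\sqrt n\log^{-c}n)$.

For uniform $y$, each $(Ay)_i$ is a sum of $n$ independent signs. Its mean absolute value is $\sqrt{2n/\pi}+O(n^{-1/2})$. Its absolute value exceeds $\pi B$ with probability $e^{-\Omega(\log^2n)}$. Hence

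$$\mathbb E\sum_iT((Ay)_i)\ge\big(\sqrt{2/\pi}-O(\log^{-c}n)\big)n^{3/2}.$$

Apply Theorem 3 to $-\sum_iT((Ay)_i)$, which is a sum of $\tilde O(n)$ matrix products of length $n$. Then choose $x_i$ to be the sign of $(Ay)_i$. ∎

**Corollary 12 (MAX-CUT rounding).** Fix $\varepsilon>0$. Suppose we are given a graph with $m$ edges and no isolated vertices, edge weights $c_{ij}\ge0$, and unit vectors $v_i\in\mathbb R^d$. In polylogarithmic depth and $(md)^{1+o(1)}$ work, one can find a cut of weight at least

$$\sum_{ij}c_{ij}\Big(\frac{\arccos\langle v_i,v_j\rangle}{\pi}-\varepsilon\Big).$$

Since $\mathrm{OPT}\ge\frac12\sum c_{ij}$, this is within $2\varepsilon\,\mathrm{OPT}$ of the expected value of Goemans–Williamson rounding [GW]. For $d=n$, the work is $(mn)^{1+o(1)}$, compared with $\tilde O(mn^3)$ in [GH].

*Proof.* Normalize $\sum c_{ij}=1$, and let $R$ be a large constant. Choose a continuous function $\phi:\mathbb R^2\to[0,1]$, with period $4R$ in each variable, such that:

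- $\phi(a,b)\le\mathbf 1\{ab<0\}$ on $[-R,R]^2$;
- $\phi(a,b)=1$ when $ab<0$ and $1/R\le|a|,|b|\le R$.

By the Weierstrass theorem, some real trigonometric polynomial $T_0$ satisfies $\phi-1/R\le T_0\le\phi$. Put

$$T(a,b)=T_0(a,b)-(a^2+b^2)/R^2 .$$

Then $T(a,b)\le\mathbf 1\{ab<0\}$ on all of $\mathbb R^2$.

For a standard Gaussian vector $X$, each $\langle v_i,X\rangle$ is standard normal. Its absolute value lies outside $[1/R,R]$ with probability $O(1/R)$. Therefore

$$\mathbb E\,T(\langle v_i,X\rangle,\langle v_j,X\rangle)\ge\frac{\arccos\langle v_i,v_j\rangle}\pi-O(1/R).\tag{7}$$

Now replace each coordinate of $X$ by $h^{-1/2}$ times a sum of $h$ independent signs. Second moments are unchanged. For $K\ge1$, $\|y\|\le K$ and $h\ge K^4$,

$$\mathbb E\,e^{\mathrm i\langle y,X\rangle}=\prod_t\cos(y_t/\sqrt h)^h=e^{-\|y\|^2/2}+O(K^4/h),$$

uniformly in $d$. The polynomial $T_0$ has finitely many frequencies, so (7) remains true for some constant $h=h(R)$.

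Apply Theorem 3 to

$$-\sum_{ij}c_{ij}\,T(\langle v_i,X\rangle,\langle v_j,X\rangle).$$

This is a sum of $O(m)$ matrix products in $hd$ signs. Output the cut $\{i:\langle v_i,X\rangle\ge0\}$. Because $T\le\mathbf 1\{ab<0\}$, its weight satisfies the claim when $R$ and $H$ are large enough. ∎

## 7. Limitations

The factor $N^{o(1)}$ in Theorem 1 has exponent $2^{-\Omega(\sqrt{\log\log N})}$, so the improvement is asymptotic. I do not know whether this factor can be made polylogarithmic, or whether $\kappa$ can be removed for wide automata. Also, [GH] allows a problem-specific computation of expected weights in place of the term $n\ell\eta^\omega$, whereas Theorems 1 and 2 use general matrix multiplication.
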